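\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1. [#2]}}

\begin{document}

\title[The plus construction in dimension five]{Embedding the manifold plus construction in dimension five}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{plus construction, perfect group, one-sided h-cobordism, 4-dimensional surgery}

\begin{abstract}
Guilbault and Tinsley showed that the cobordisms of Quillen's plus construction embed in manifolds of dimension at least six. In dimension five this was known when the quotient group is good. We remove every condition on the quotient for a large class of perfect kernels, including all normal closures of finitely generated perfect groups. We then prove that the five-dimensional statement for arbitrary kernels, for oriented manifolds, is equivalent to the four-dimensional surgery conjecture. Together with a recently announced counterexample to that conjecture, this shows that the bound six is optimal, even in the topological category.
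\end{abstract}
\maketitle

\section{Introduction}

In this paper we examine the Embedded Manifold Plus Construction one dimension below its usual range. The assertion in question is the following.

\begin{quote}
$(\mathrm{EPC}_n)$ Let $B$ be a closed component of the boundary of a connected $n$-manifold $R$. Let $K\subseteq\ker(\pi_1(B)\to\pi_1(R))$ be a perfect group, normally generated in $\pi_1(B)$ by a finite set. Then a plus cobordism $(W,A,B)$ with $\ker(\pi_1(B)\to\pi_1(W))=K$ embeds in $R$ by the identity on $B$.
\end{quote}

Guilbault and Tinsley proved this for $n\geq6$ in \cite{GT1}, and again by spherical alterations of handles in \cite{GT2}. Su and Ye \cite{SY} treated one-sided $h$-cobordisms with prescribed torsion. For $n=5$ the topological version is known when $\pi_1(B)/K$ is good in the sense of Freedman; see \cite[\S11.1]{FQ} and \cite[\S3]{GT1}. According to \cite{O1}, no group containing a nonabelian free group is good. Our first theorem allows arbitrary quotients.

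\begin{theorem}[Embedded plus construction in dimension five]\label{A}
Let $R$ be a topological $5$-manifold, with $B$ and $K$ as in $(\mathrm{EPC}_5)$. Suppose $K$ is the normal closure in $\pi_1(B)$ of a subgroup $K_0$ of one of the following kinds:
\begin{enumerate}
\item[(i)] $K_0$ is the normal closure in $K$ of a finite set, and $K_0=[K_0,K]$;
\item[(ii)] $K_0$ is perfect, and is the normal closure of a finite set in a finitely generated subgroup of $\pi_1(B)$ whose image in $\pi_1(B)/K$ has subexponential growth.
\end{enumerate}
Then the conclusion of $(\mathrm{EPC}_5)$ holds. In particular, it holds whenever $K$ is the normal closure of a finitely generated perfect group.
\end{theorem}

One would like to drop the hypothesis on $K$ as well. Our second theorem says exactly what that would require. We use the surgery conjecture in its geometric form, stated as (S) in Section \ref{hyp}.

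\begin{theorem}\label{B}
The following are equivalent.
\begin{enumerate}
\item[(a)] The four-dimensional surgery conjecture \textup{(S)}.
\item[(b)] $(\mathrm{EPC}_5)$ for oriented topological manifolds.
\item[(c)] For every closed connected oriented smooth $4$-manifold $B$ and every perfect, normally finitely generated $K\trianglelefteq\pi_1(B)$, there is a topological plus cobordism $(W,A,B)$ with kernel $K$.
\end{enumerate}
\end{theorem}

A recent preprint of OpenAI \cite{O2} gives a counterexample to (S), which we quote as Theorem \ref{OA}. It yields the following.

\begin{corollary}[The dimension bound is optimal]\label{C}
There is a compact oriented smooth $5$-manifold $R$ with a boundary component $B$ such that $K=\ker(\pi_1(B)\to\pi_1(R))$ is perfect and normally finitely generated, but no topological plus cobordism $(W,A,B)$ has kernel $K$. So $(\mathrm{EPC}_5)$ is false in the smooth, piecewise-linear and topological categories.
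\end{corollary}

\begin{remark}
(a) Corollary \ref{C} rests on the preprint \cite{O2}, whose result we do not reprove. Theorems \ref{A} and \ref{B} are independent of \cite{O1,O2}. We do not characterize the individual pairs $(B,K)$ that admit a plus cobordism.

(b) In the language of \cite{GT2}, condition (i) says that $K_0$ is strongly $K$-perfect; such subgroups are the invisible subgroups of Levine \cite{Le}. An example with free quotient is the normal closure of $y$ in $\langle y,a,b\mid y=[y,y^a][y,y^b]\rangle$. Finitely generated perfect subgroups play a special role in the high-dimensional plus constructions of Daverman and Tinsley \cite{DT} too.
\end{remark}

The proof of Theorem \ref{A} uses the ideas of Casson \cite{Ca} and Milnor \cite{Mi} on finger moves and nilpotence, and compares nilpotence class with growth as in Freedman--Teichner \cite{FT}.

The heart of Theorem \ref{B} is a new family of universal problems; for earlier families see \cite[Ch.~12]{FQ} and \cite{FK}. A plus construction makes a loop in the kernel bound a singular disk. That disk is compact, so in a large finite cover it stays within a fixed distance of where it started. We embed such covers in an arbitrary surgery problem so that all essential loops lie farther away than that. A reflection argument, whose plan is that of \cite{O2}, then handles closed manifolds.

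\section{Preliminaries}

This section fixes terminology and collects known facts about:
\begin{itemize}
\item plus cobordisms and their embeddings,
\item hyperbolic systems of spheres, and
\item capped surfaces.
\end{itemize}
Manifolds are topological unless stated otherwise, and embeddings are locally flat. We use general position, normal bundles and handle decompositions of $5$-manifolds as provided by \cite[Chs.~8--9]{FQ}. A subset of $M$ is \emph{$\pi_1$-null} if it has a neighborhood in which every loop is null-homotopic in $M$.

\subsection{Plus cobordisms}
Let $(W,A,B)$ be a compact cobordism, a product over $\partial B$ if that is nonempty. It is a \emph{plus cobordism} if $A\hookrightarrow W$ is a simple homotopy equivalence. By duality, this holds if and only if $\pi_1(A)\to\pi_1(W)$ is an isomorphism and $C_*(W,B;\Z\pi_1(W))$ is acyclic with zero torsion. In that case $\pi_1(B)\to\pi_1(W)$ is onto, and its perfect kernel is called the \emph{kernel} of $W$.

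The next lemma is the argument of \cite[\S3]{GT1}.

\begin{lemma}\label{embed}
Let $R,B,K$ be as in $(\mathrm{EPC}_5)$. Any plus cobordism $(W,A,B)$ with kernel $K$ embeds in $R$ by the identity on $B$.
\end{lemma}

\begin{proof}
Let $T\subseteq R$ be a collar on $B$ together with $2$-handles that kill exactly $K$, and put $Y=W\cup_BT$. View $Y\times[0,1]$ as a cobordism rel boundary from $T\times0$ to
\[
T'=(W\times0)\cup(A\times[0,1])\cup(Y\times1).
\]
Both inclusions induce isomorphisms on $\pi_1$, with group $\pi_1(B)/K$. By excision $T\hookrightarrow Y$ is a simple homotopy equivalence. The $6$-dimensional $s$-cobordism theorem \cite{KS} gives a homeomorphism $T'\to T$ fixing $B$. Restrict it to $W\times0$.
\end{proof}

\subsection{Hyperbolic systems}\label{hyp}
Write $\lambda$ and $\mu$ for Wall's intersection and self-intersection numbers in a $4$-manifold $M$. A \emph{hyperbolic system} is a finite set of classes $a_i,b_i\in\pi_2(M)$, represented by framed immersed spheres, with
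\[
\lambda(a_i,b_j)=\delta_{ij},\qquad\lambda(a_i,a_j)=\lambda(b_i,b_j)=0,\qquad\mu(a_i)=\mu(b_i)=0.
\]
The system \emph{splits} if $M$ is $s$-cobordant rel boundary to a manifold in which these classes are represented by framed embedded spheres, disjoint except that each $a_i$ meets $b_i$ in one transverse point. The surgery conjecture, in the form of embedding up to $s$-cobordism (compare \cite[Ch.~12]{FQ}), is:
\begin{quote}
(S) Every hyperbolic system in a compact oriented $4$-manifold splits.
\end{quote}

\begin{theorem}[{\cite[Theorem 6.1]{FQ}}]\label{null}
A hyperbolic system in a compact $4$-manifold splits if it is represented by spheres whose union is $\pi_1$-null.
\end{theorem}

Here the spheres may be arbitrary maps, since they can be made into framed generic immersions inside a $\pi_1$-null neighborhood.

\begin{lemma}\label{handles}
Let $B$ be a closed connected $4$-manifold, and let $K\trianglelefteq\pi_1(B)$ be perfect and normally generated by disjoint circles $\alpha_1,\dots,\alpha_r$. One can attach $2$-handles to $B\times[0,1]$ along these circles so that, in the right-hand boundary $M$, the belt spheres $\beta_i$ belong to a hyperbolic system $\{\beta_i,\gamma_i\}$. If some hyperbolic system of this form splits, then $B$ has a plus cobordism with kernel $K$.
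\end{lemma}

\begin{proof}
The circles preserve orientation because $K$ is perfect, and $\pi_1(M)=\pi_1(B)/K$. In the cover of $B$ with group $K$, a parallel copy of a lift of $\alpha_i$ bounds an oriented surface missing all lifts of the circles. Capping it off over the handle gives $\gamma_i\in H_2(\widetilde M)=\pi_2(M)$ with $\lambda(\beta_j,\gamma_i)=\delta_{ij}$.

Changing the framing of the $i$th handle changes $w_2(\gamma_i)$ and no other $w_2(\gamma_j)$, so we may assume these all vanish. Adding combinations of the $\beta_j$ to the $\gamma_i$ then gives a hyperbolic system.

If such a system splits, add the $s$-cobordism and attach $3$-handles along the embedded $\gamma_i$, obtaining $(W,A,B)$. The $\gamma_i$ have geometric duals, so $\pi_1(A)\cong\pi_1(W)$. The boundary map from $3$-handles to $2$-handles is the identity matrix. Hence $W$ is a plus cobordism.
\end{proof}

\subsection{Capped surfaces}\label{capped}
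We follow \cite[Ch.~2]{FQ}. A \emph{capped surface} is a closed oriented surface, the \emph{body}, with framed disks, the \emph{caps}, attached along a symplectic basis. Its model neighborhood is a $3$-manifold times an interval, so it has parallel copies. \emph{Contraction} turns it into a sphere in its own neighborhood. Any chosen sheets that meet the caps can be \emph{pushed off} this sphere, and the only new intersections are among the pushed sheets.

\begin{lemma}\label{caps}
Let $\{a_u,b_u\}$ be a hyperbolic system.
\begin{enumerate}
\item It is represented by capped surfaces $P_u,Q_u$ whose only intersections are double points between caps and, for each $u$, one point between the bodies of $P_u$ and $Q_u$.
\item One may arrange in addition that $P$-caps miss $Q$-caps, and that there are pairwise disjoint framed immersed spheres $S_u$ with the following properties. Each $S_u$ meets the capped surfaces only in one point of the body of $P_u$, and has equally many positive and negative double points.
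\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is standard \cite[\S\S2.9, 5.1]{FQ}, but we recall the steps for later use. Make the $a$-spheres geometrically dual to the $b$-spheres by finger and Whitney moves. Tube the $a$-spheres along Whitney arcs to obtain capped surfaces $P_u$. Remove intersections of their caps with the bodies by tubing into parallel $b$-spheres. Then push the $b$-spheres off the caps, down to the bodies, and tube them into parallel $b$-spheres. Next choose Whitney disks for the $b$-spheres and clear them off the $P_u$ in the same way. Tube along the Whitney arcs to obtain capped surfaces $Q_u$. Finally, remove intersections of $Q$-caps with $Q$-bodies by tubing into contracted parallel copies of the $P_u$.

For (2), raise the height to two \cite[\S2.7]{FQ}. Contract the top stages of the $P_u$, pushing off the $Q$-caps, and then contract the top stages of the $Q_u$. Now take a parallel copy of each $Q_u$. Contract these one at a time, each time pushing off all other caps. The resulting spheres are the $S_u$.
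\end{proof}

\begin{remark}\label{local}
The construction in (1) has a fixed number of rounds. Each round either chooses null-homotopies for loops in the union of two intersecting surfaces, or modifies each surface near the surfaces that it meets and their duals. So if the given spheres are uniformly bounded, and bounded null-homotopic loops bound bounded disks, then the capped surfaces are uniformly bounded. This is the locality underlying \cite[\S5.4]{FQ}.
\end{remark}

\section{Plus constructions with arbitrary quotient}

In this section we prove Theorem \ref{A}. The idea is to give the spheres $\gamma_i$ many disjoint $\pi_1$-null geometric duals, enough to assign a different one to each group element that occurs at a double point.

\begin{proof}[Proof of Theorem \ref{A}]
Let $\alpha_1,\dots,\alpha_r$ be the finite set in (i) or (ii), and take $M,\beta_i,\gamma_i$ from Lemma \ref{handles}. Put $H=\pi_1(B)/K$, and let $\nu_i=\beta_i\times D^2$ be a tubular neighborhood. Let $\widetilde M_0$ be the universal cover of $M$ with the interiors of all lifts of the $\nu_i$ removed. Then $\pi_1(\widetilde M_0)=K$, and $\alpha_i$ is the meridian of a lift $\widetilde\nu_i$.

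\step{I}{Deep commutators in small regions}
For a connected open $C\subseteq\widetilde M_0$, let $D(C)\trianglelefteq\pi_1(C)$ be normally generated by the meridians of those lifts whose boundaries lie in $C$. We claim there are such sets $C_n$, containing all $\partial\widetilde\nu_i$, and positive integers $c_n,k_n$ with $c_n/k_n^3\to\infty$, such that:
\begin{itemize}
\item $C_n$ lies in $k_n$ translates of a fixed compact set, and
\item each $\alpha_i$ lies in the $c_n$th lower central subgroup of $D(C_n)$.
\end{itemize}

In case (i), each $\alpha_i$ is a product of commutators $[x,y]$, where $x$ is a product of $K$-conjugates of the $\alpha_j^{\pm1}$ and $y$ is a product of meridians and their inverses. These finitely many relations hold in some relatively compact $C$. The normal closure $D_0$ of the $\alpha_j$ in $\pi_1(C)$ then satisfies $D_0\subseteq[D_0,D(C)]$. Take $C_n=C$, $k_n=1$ and $c_n=n$.

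In case (ii), each $\alpha_i$ is a product of commutators of words in meridians of lifts $h\widetilde\nu_j$. Here $h$ ranges over a finite set $\Omega\ni1$ in a subgroup of $H$ of subexponential growth. Let $C_1$ be relatively compact, contain all these $\partial(h\widetilde\nu_j)$, and carry the relations. Put $C_{n+1}=\Omega C_n$. By induction $\alpha_i$ lies in the $n$th derived subgroup of $D(C_n)$. Take $c_n=2^n$ and $k_n=|\Omega^{n-1}|$. This proves the claim.

\step{II}{Many disjoint duals}
Let $s_n=O(k_n)$ be the number of lifts whose boundaries lie in $C_n$, and let $C$ be the union of $C_n$ with these lifts. Suppose $m$ and $n$ satisfy
\begin{equation}\label{ineq}
c_n>(m+1)s_n.
\end{equation}
Take parallel copies $\beta_i^0,\dots,\beta_i^m$ of $\beta_i$ in $\nu_i$. Let $C'$ be $C$ with the lifts of these copies removed.

In $\pi_1(C')$ impose the relations $[x,x^y]=1$, where $x$ is a meridian of a lifted copy and $y$ is arbitrary. The meridians then normally generate a product of $(m+1)s_n$ abelian normal subgroups. By Fitting's theorem this product is nilpotent of class at most $(m+1)s_n$. It contains the image of $D(C_n)$, so each $\alpha_i$ dies. Only finitely many of the relations are needed for this.

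A finger move of a copy through itself along $y$ kills $[x,x^y]$ in the complement, by means of a Clifford torus at a new double point. Make these finitely many finger moves in $M$. Choose their arcs in general position with respect to one another, the $\gamma_i$, and the homotopies that express the $\alpha_i$ as products of conjugates of relators. Each $y$ is a loop in the universal cover, so the new double point loops are trivial in $H$.

The $\beta_i^j$ are now pairwise disjoint, $\pi_1$-null, framed immersed spheres. Each $\alpha_i$ bounds a singular disk $\Delta_i\subseteq C$ that misses all of their lifts.

We may assume from the outset that $\gamma_i$ meets the $\nu_k$ in normal disks. All but one of these cancel algebraically in pairs. Replace each paired disk by an annulus in $\partial\nu_k$ followed by a copy of $\Delta_k$. The corrections cancel in $\pi_2(M)$. So we obtain a generic immersion $\gamma_i'$, homotopic to $\gamma_i$, which meets each $\beta_i^j$ once and misses $\beta_k^j$ for $k\ne i$.

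The chosen lifts $\widetilde\gamma_i'$ lie in $O(k_n)$ translates of a fixed compact set, with constants independent of $m$ and $n$. Hence
\[
\Lambda=\{h\in H:\widetilde\gamma_k'\cap h\widetilde\gamma_i'\neq\varnothing\text{ for some }i,k\}
\]
has at most $\kappa k_n^2$ elements, for an integer $\kappa$ independent of $m$ and $n$. Put $m=r\kappa k_n^2$, and take $n$ so large that \eqref{ineq} holds.

\step{III}{Removing the essential double points}
Choose an injection $j:\{1,\dots,r\}\times\Lambda\to\{1,\dots,m\}$. Order the two sheets at each double point of $\bigcup\gamma_i'$, so that the point lifts to a point of $\widetilde\gamma_k'\cap h\widetilde\gamma_i'$. Remove it by tubing $\gamma_k'$, along an arc in $\gamma_i'$, into a parallel copy of $\beta_i^{j(k,h)}$. Use disjoint arcs that avoid the other intersection points. Call the resulting spheres $\gamma_k''$.

The only remaining double points are among parallel copies of a single $\beta_i^{j}$. A given lift of $\beta_i^j$ is used by at most one lift of one $\gamma_k''$, because $j$ determines $k$ and $h$. Therefore the sets $\gamma_k''\cup\beta_k^0$ are pairwise disjoint and lift homeomorphically to $\widetilde M$. In particular they are $\pi_1$-null.

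The class $\gamma_k''$ differs from $\gamma_k$ by a combination of belt spheres. So it is still algebraically dual to them, and $\lambda(\gamma_k'',\gamma_k'')$ is an even integer. After adding an integer multiple of $\beta_k^0$ to each $\gamma_k''$, we have a hyperbolic system carried by a $\pi_1$-null set. Theorem \ref{null}, Lemma \ref{handles} and Lemma \ref{embed} finish the proof.
\end{proof}

\section{A universal family of plus constructions}

We now describe compact $4$-manifolds whose plus constructions would solve all surgery problems.

\subsection{Tiles}
Fix $g,q\geq1$ and $s\geq0$. Start with an oriented \emph{base surface} of genus $g$ with one boundary circle $\alpha$, having $s$ positive and $s$ negative double points. To each of the $2g$ curves of a symplectic basis attach an \emph{upper surface} of genus $q$. On each handle of an upper surface, mark one of the two basis curves and call it a \emph{tip}. The tips are indexed by $\mathcal E=\{1,\dots,2g\}\times\{1,\dots,q\}$.

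A \emph{tile} $G$ is the untwisted $4$-dimensional thickening of this complex, as for gropes: every surface has relative normal Euler number zero. The tips give disjoint framed solid tori $\tau_e\subseteq\partial G$. In the attaching region $\alpha\times D^2$ choose disjoint parallel solid tori $\sigma_e=\alpha\times D_e$, for $e\in\mathcal E$, that miss $\alpha\times0$. Gluing each $\tau_e$ to $\sigma_e$ produces a compact oriented smooth manifold $N=N(g,q,s)$. It thickens a $2$-complex, so its boundary is connected.

The tile is homotopy equivalent to a wedge of circles, namely the tips $t_e$, their dual curves $w_e$, and $2s$ double point loops. We have
\[
\alpha=\prod_{i=1}^g[c_{2i-1},c_{2i}],\qquad c_i=\prod_{j=1}^q[t_{ij},w_{ij}].
\]
The gluing adds generators $x_e$ and relations $t_e=x_e\alpha x_e^{-1}$. So the normal closure $K_N$ of $\alpha$ is perfect, and $H=\pi_1(N)/K_N$ is free on the $w_e$, the $x_e$ and the double point loops.

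Eliminating the $t_e$ leaves a single $2$-cell, which equates the generator $\alpha$ with an element of $[K_N,K_N]$. Hence \emph{the cover of $N$ with group $K_N$ is acyclic}.

Consider a finite directed graph with edges labeled by $\mathcal E$, having one incoming and one outgoing edge of each label at each vertex. It covers the rose on the $x_e$. Gluing tiles according to it gives a finite cover $\overline N$ of $N$.

\subsection{Embedding finite covers}

\begin{proposition}\label{covers}
Let $\{a_u,b_u\}$ be a hyperbolic system in a compact oriented $4$-manifold $M$. There are $g,q,s$ such that, for every $n$, some such cover $\overline N$ of $N(g,q,s)$ embeds in $\operatorname{int}M$, with a \emph{root} tile for each $a_u$ and each $b_u$, and with the following properties.
\begin{enumerate}
\item The attaching circle of every tile is null-homotopic in $M$.
\item The balls of radius $n$ about the roots in the covering graph are disjoint trees. The union of the tiles in each ball is $\pi_1$-null in $M$.
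\item The attaching circles of the roots bound disks in $M-\operatorname{int}\overline N$. These are disjoint, except that the disks for $a_u$ and $b_u$ meet once. Each disk, together with the base surface of its tile, represents the corresponding class.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $P_u,Q_u,S_u$ from Lemma \ref{caps}(2). Let $g\geq1$ bound the genera of the bodies, and let $2s$ bound the numbers of double points of the $S_u$. Let $d\geq1$ be at least twice the number of cap double points, and put $q=7d$. None of these depends on $n$. A large odd integer $L$ will be chosen in Step III.

\step{I}{Parallel copies}
For each of the two families, choose nested model neighborhoods $V_t$, for $0<t\leq L+1$. They are embedded in $M$ except for plumbing squares. A square has coordinates $(z,w)$ in which the two sheets are $\{w=0\}$ and $\{z=0\}$, with neighborhoods $\{|w|\leq t\}$ and $\{|z|\leq t\}$. It is either a \emph{cap square}, within one family, or a \emph{base square}, at $P_u\cap Q_u$. The sphere $S_u$ meets these neighborhoods in one normal disk of $P_u$.

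Each $\partial V_t$ contains parallel copies of the capped surfaces of its family. We say such a copy has \emph{level} $\ell$ if $t\in[\ell,\ell+\frac14)$. We use finitely many copies, with distinct radii $t$. They are copies of the $P_u$ at even levels and of the $Q_u$ at odd levels, all below $L$.

The roots are $P_u$ itself, which is the only copy of $P_u$ at level $0$, and one copy of $Q_u$ at level $1$. From their bodies delete tiny disks about their common point. These will be the disks in (3).

From any other copy at level $\ell$, delete the disk in which its body meets the interior of the other family's $V_\ell$. From $S_u$ delete its disk in $\operatorname{int}V_L$, and regard what is left as a copy of $Q_u$ at level $L$. The bodies are now disjoint, since of any two that crossed, the one at the higher level has been punctured. The boundary of a non-root copy at level $\ell$ is a normal circle, of radius $\ell$, of the dual body.

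\step{II}{Turning caps into upper surfaces}
Order the two sheets in each cap square. From a copy of the first sheet at level $\ell$, delete the disk of radius just under $\ell+1$. From a copy of the second sheet at level $\ell\geq2$, delete the disk of radius just under $\ell-1$. Here ``just under $m$'' means in $(m-\frac14,m)$, and all the radii are distinct.

This removes all cap intersections. Indeed, a first sheet at level $\ell$ and a second sheet at level $\ell'$ have $\ell\equiv\ell'\pmod 2$. The first has lost their common point if $\ell'\leq\ell$, and the second has lost it if $\ell'\geq\ell+2$.

Each new boundary circle, of radius $t$ just under $m$, is a normal circle in $\partial V_t$ of the crossing cap $c$. It bounds a punctured torus in $\partial V_t$. This consists of a tube over an arc in $c$, followed by the punctured normal circle bundle of the body over a parallel of the curve dual to $\partial c$. Fill the hole with this torus. The framing of the cap is preserved: the normal direction perpendicular to the arc extends over the torus as its normal in $\partial V_t$.

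Mark a normal circle of the body on the torus as a tip. Say this body is $P_u$; the case of $Q_u$ is symmetric. The tip may be joined to the boundary of \emph{any} non-root copy of $Q_u$ at level $m$, by an annulus of the form (arc)$\times$(normal circle). The arc runs over the body at radius $t$, avoiding the attaching curves of the caps. It arrives at the chosen copy and then moves out to radius $m$. Such annuli carry product framings, and several of them may end on parallel circles at the boundary of one copy.

We check that all these pieces can be taken disjoint. Outside the plumbing squares, different pieces lie in different $\partial V_t$, apart from the radial ends of the annuli. Those ends are dealt with by general position for arcs in (body)$\times$(radius).

In a cap square, choose the arcs of the tubes to avoid the finitely many points that carry parallel sheets. A tube from a first sheet at level $\ell$ lies in $\{|z|<\ell+1,\ |w|\geq\ell\}$. A tube from a second sheet at level $\ell'$ lies in $\{|z|\geq\ell',\ |w|<\ell'-1\}$. They could meet only if $\ell'<\ell+1$ and $\ell<\ell'-1$, which is impossible.

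In a base square, keep the arc of an annulus of radius just under $m$ at distance more than $m-\frac14$ from the center. It then misses the copies and annuli of the other family of smaller radius. Those of larger radius miss it for the same reason. The non-root copies at level $m$ begin only at radius $m$, and the root copy of $Q_u$ is avoided by general position of arcs.

\step{III}{Choosing the copies and the annuli}
The \emph{type} of a copy is the pair consisting of its level and its index $u$. The type of a copy determines its tips and the types of their targets. Each type has at most $d$ tips, and is the target type of at most $2d$ tips in all.

Begin with the roots. For $n+2$ generations, give every tip its own new target copy. For large $L$, the number of copies in the last generation does not depend on $L$. Choose $p$ so that $2^p$ exceeds this number, and label these copies by distinct binary words of length $p$.

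From then on use at most one copy for each pair (type, word). Send the tips of a copy with word $\omega$ to copies whose word is $\omega$ with its last letter deleted, the empty word being left unchanged. Copies at level $L$ have no tips, and there are finitely many pairs, so the process ends.

Take $L>n+p+3$. Then level $L$ occurs only with the empty word, so each $S_u$ is used at most once, as Step I requires.

We have obtained a finite directed graph with at most $d$ edges leaving, and at most $6d$ entering, each vertex. The $(n+1)$-balls about the roots are disjoint trees that contain no $S_u$. An edge starting on the $i$th cap of a copy is to receive a label $(i,j)\in\mathcal E$. Since $q=7d$, a greedy choice makes the labels distinct on edges with a common source, and on edges with a common target.

\step{IV}{Completing the cover}
Add new vertices and edges, as leaves, until every vertex within distance $n$ of a root has all its incoming and outgoing labels. Each label now defines a partial injection of a finite vertex set. Extend it to a permutation. The result covers the rose, and its $n$-balls about the roots are disjoint trees.

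For each new vertex place a tiny disk in $M$, away from everything else. Add trivial capped handles and pairs of opposite cusps until every base surface has genus $g$ and $s$ double points of each sign.

Now consider a new edge from $v$ to $v'$ with label $e=(i,j)$. Just outside the attaching region of $v'$, next to $\sigma_e$, take the product of $S^1$ with a short arc ending on a small circle. This is an annulus running from $\sigma_e$ to a longitude of a thin framed torus. Form the connected sum of this torus with the $i$th upper surface of $v$, along a thin tube that misses everything else.

When all the new edges have been added, every upper surface has genus $q$. All the surfaces are framed, and all the annuli respect the framings. So a regular neighborhood of the resulting complex is $\overline N$.

Properties (1) and (3) hold by construction. For (2), consider a tile that does not come from an $S_u$. Its fundamental group is generated by tips, their dual curves, and cusp loops. Tips are parallel to attaching circles. A dual curve is either a small circle or parallel to the boundary of a cap. So the tile is $\pi_1$-null. By van Kampen's theorem, so is any tree of such tiles.
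\end{proof}

Applying Step IV to a single vertex with no edges also shows that \emph{$N$ embeds in a $4$-ball}.

\subsection{From plus cobordisms to surgery}

\begin{theorem}\label{universal}
If every $N(g,q,s)$ has a plus cobordism with kernel $K_N$, then \textup{(S)} holds.
\end{theorem}

\begin{proof}
Given a hyperbolic system in $M$, take $N$ from Proposition \ref{covers}. Let $(W,N^+,N)$ be a plus cobordism with kernel $K_N$, and identify $\partial N^+$ with $\partial N$. The map from $N$ to the rose on the $x_e$ extends over $W$. Let $\widehat W\supseteq\widehat N,\widehat N^+$ be the covers pulled back from the universal cover of the rose. Thus $\widehat N$ is an infinite tree of tiles.

The circle $\alpha\subseteq\partial N^+$ bounds a singular disk $\Delta$ in $N^+$. Lift it to $\widehat N^+$, with its boundary on a base tile, and let $Z$ be a compact connected manifold neighborhood of the lift. The map $\pi_1(\widehat N)\to\pi_1(\widehat W)$ is onto. So we can choose $n$ with two properties:
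\begin{itemize}
\item $Z$ lies over the $n$-ball of the tree;
\item every loop in $Z$ is homotopic in $\widehat W$ to a loop in the tiles of that ball.
\end{itemize}

Embed $\overline N$ in $M$ as in Proposition \ref{covers} for this $n$. Let $(\overline W,\overline N^+,\overline N)$ be the corresponding finite cover of $W$, which is again a plus cobordism. Put
\[
V=(M\times[0,1])\cup_{\overline N\times1}\overline W,\qquad M'=(M-\operatorname{int}\overline N)\cup\overline N^+.
\]
The inclusion $M'\hookrightarrow V$ is a simple homotopy equivalence. The kernel of $\overline W$ is normally generated by the attaching circles of the tiles, so (1) gives $\pi_1(M)\cong\pi_1(V)$. Hence $V$ is an $s$-cobordism.

By (2), the copies of $Z$ at the roots are disjointly embedded in $M'$. Their loops are homotopic in $V$ to loops that contract in $M$, so they are $\pi_1$-null in $M'$. Each contains a copy of $\Delta$, which closes up to a sphere with the corresponding disk from (3). By van Kampen's theorem the union of all these spheres is $\pi_1$-null.

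The universal cover of $W$ is acyclic. So in that cover $\Delta$ is homologous rel $\alpha$ to the base surface, and our spheres represent the classes $a_u,b_u$ in $\pi_2(V)$. By Theorem \ref{null} the system splits.
\end{proof}

\section{Passing to closed manifolds}

The manifolds $N$ have boundary, whereas $(\mathrm{EPC}_5)$ concerns closed ones. We close them up with the reflection trick of Davis \cite{Da1}. To recover $N$ we follow the plan used in \cite{O2} for a Poincar\'e duality group: apply the hypothetical closed solution on the inner chambers, and remove the remaining spheres by controlling directions at infinity.

\begin{proposition}\label{closed}
For each $N=N(g,q,s)$ there are a closed connected oriented smooth $4$-manifold $B$ and a perfect, normally finitely generated $K_B\trianglelefteq\pi_1(B)$ with the following property. If $B$ has a plus cobordism with kernel $K_B$, then $N$ has one with kernel $K_N$.
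\end{proposition}

\begin{proof}
Choose a flag triangulation $\mathcal L$ of $\partial N$, with right-angled Coxeter group $\mathcal C$. Reflecting $N$ in the dual cells gives a manifold $U$, tiled by \emph{chambers} that are copies of $N$. The original copy is the \emph{central} chamber. Put $B=U/[\mathcal C,\mathcal C]$. Let $K_B$ be the normal closure of the circles $\alpha$ in the finitely many chambers of $B$. It is perfect.

We use these standard facts \cite{Da1,Da2}. A union of chambers is called \emph{convex} if it is an intersection of half-spaces. Every finite union of chambers lies in a finite convex one. A finite convex union is a boundary connected sum of its chambers, and $U$ is obtained from it by further boundary connected sums. In particular, convex unions are $\pi_1$-injective.

Suppose $(W,A,B)$ is a plus cobordism with kernel $K_B$.

\step{I}{Handles}
The cover of $B$ with group $K_B$ is a tree of acyclic pieces glued along $3$-balls. So the universal cover of $W$ is contractible, and $w_2$ vanishes on every $2$-sphere in $W$.

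In $W$ attach $2$-handles to a collar of $B$, along a copy of $\alpha$ in the interior of each chamber. Both ends of the remaining cobordism induce $\pi_1$-isomorphisms, so it has a decomposition with only $2$- and $3$-handles. Its $2$-handles are attached along null-homotopic circles, which we move into small balls inside a chamber.

Let $B_2$ be the level above all the $2$-handles. It contains their belt spheres $\beta_j$ and the attaching spheres $\Gamma_j$ of the $3$-handles. The torsion of $(W,B)$ vanishes. So after adding cancelling pairs and sliding $3$-handles we have $\lambda(\Gamma_i,\beta_j)=\delta_{ij}$. The $\Gamma_i$ have geometric duals, since $\pi_1(A)\cong\pi_1(W)$.

As in Lemma \ref{handles}, inside each surgered chamber its belt spheres extend to a hyperbolic system $\{\beta_j,\gamma_j\}$. No change of framing is needed, because $w_2$ vanishes on spheres.

Lift all of this to the cover $U_2\to B_2$ corresponding to $U\to B$, and give $U_2$ a lifted path metric. The group $\pi_1(U_2)$ is a free product of copies of $H$, one for each chamber. Let $\theta:\pi_1(U_2)\to H$ be the retraction that kills the groups of the noncentral chambers.

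\step{II}{Directions}
Each vertex $v$ of $\mathcal L$ determines a wall of the central chamber. Let $\psi_v$ be the positive part of $\varepsilon$ plus the signed distance to that wall, where distance is counted positively on the far side. For small $\varepsilon>0$, the vertices with $\psi_v(x)>0$ span a simplex. So
\[
f(x)=\sum_v\psi_v(x)\,v\Big/\sum_v\psi_v(x)
\]
maps the union of the noncentral chambers to $|\mathcal L|=\partial N$. It is homotopic to the identity on $\partial N$, and sends each noncentral chamber into an open star. Therefore $f$, followed by $\pi_1(\partial N)\to H$, induces $\theta$.

A wall that separates $x$ from the central chamber either is the wall of some $v$, or lies between that wall and $x$. In either case it passes within distance $\max_v\psi_v(x)$ of $x$. A ball of given radius meets only boundedly many walls. Hence $\sum_v\psi_v(x)\to\infty$ as $x\to\infty$.

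The $\psi_v$ are $1$-Lipschitz. It follows that sets of bounded diameter have arbitrarily small images under $f$ when they are far enough from the center.

\step{III}{Truncation}
Let $I$ index the $2$-handles in the chambers within distance $n$ of the center. Let $X\subseteq U$ be a finite convex union of chambers, containing the center and so large that the corresponding $X_2\subseteq U_2$ contains the $\Gamma_i$, for $i\in I$, together with their geometric duals. Let $J\supseteq I$ index the $2$-handles of $X$. For $j\in J-I$ put
\[
\gamma_j'=\gamma_j-\sum_{i\in I}\lambda(\gamma_j,\Gamma_i)\beta_i.
\]
Then $\{\beta_j,\gamma_j'\}_{j\in J-I}$ is a hyperbolic system. It is orthogonal to every $\Gamma_i$ with $i\in I$.

Say ``bounded'' for bounded in diameter independently of $n$ and $X$. By tubing into the geometric duals, we obtain bounded representatives of this system in
\[
X_0=X_2-\bigcup_{i\in I}\Gamma_i .
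\]
Note that $\pi_1(X_0)=\pi_1(X_2)$.

A bounded null-homotopic loop in $X_0$ bounds a bounded disk in $X_0$. Indeed, it lies in a bounded convex union of chambers of $X_2$, which is $\pi_1$-injective. So it bounds a disk there, and we tube that disk off the $\Gamma_i$.

By Lemma \ref{caps}(1) and Remark \ref{local}, the system is therefore represented by bounded pairs of capped surfaces in $X_0$. Each pair lies within a bounded distance of a chamber that is far from the center.

\step{IV}{Separating the pairs}
Since $H$ is free, we may compose $f$ with a map to a rose having fundamental group $H$. Lift to the cover of $X_0$ determined by $\theta$. We get an $H$-equivariant map from the lifted pairs to a tree with edges of length one. For large $n$, each pair has image of diameter less than $\frac1{10}$.

Equivariantly orient the edges, and choose a point in each image that is not the midpoint of an edge. Color each pair by the vertex nearest to its point. If two pairs of different colors meet, their points lie within $\frac15$ of the midpoint of one edge, on opposite sides.

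Contract each pair whose point lies within $\frac15$ of a midpoint on the terminal side. In doing so, push off all caps of a different color that meet it. These caps all have the initial color of that edge, so the new intersections are between sheets of one color. Then contract all remaining capped surfaces. Everything is done equivariantly.

Spheres of different colors are now disjoint, and $H$ permutes the colors freely. So $\theta$ kills every loop in the union of the spheres in $X_0$.

\step{V}{Returning to $N$}
The manifold $X$ is a boundary connected sum of the central chamber with copies of $\pm N$. Each of those embeds in a $4$-ball. This gives an embedding $X\hookrightarrow N$ that is isotopic to the identity on the central chamber and kills the groups of the other chambers.

Attach to $N\times[0,1]$ the $2$-handles indexed by $J$, and then the $3$-handles indexed by $I$. The right-hand boundary has fundamental group $H$. It contains $X_0$, up to isotopy, and the inclusion induces $\theta$. By Step IV and Theorem \ref{null}, the system $\{\beta_j,\gamma_j'\}_{j\in J-I}$ splits there.

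Add the $s$-cobordism and attach $3$-handles along the embedded $\gamma_j'$. All the $3$-handles are attached along spheres with geometric duals. Their intersection matrix with the $\beta_j$, for $j\in J$, is the identity. As in Lemma \ref{handles}, the result is a plus cobordism on $N$ with kernel $K_N$.
\end{proof}

\section{The unrestricted five-dimensional statement}

It remains to assemble the pieces.

\begin{proof}[Proof of Theorem \ref{B}]
Lemmas \ref{handles} and \ref{embed} show that (a) implies (b). To see that (b) implies (c), let $R$ be $B\times[0,1]$ with $2$-handles attached along normal generators of $K$. Finally, (c) implies (a) by Proposition \ref{closed} and Theorem \ref{universal}.
\end{proof}

The result we quote is the proposition entitled ``The marked chamber'' in \cite[\S2]{O2}. Its proof there uses the companion preprint \cite{O3}.

\begin{theorem}[\cite{O2}]\label{OA}
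There are a compact connected oriented smooth $4$-manifold $D$, a finite graph $Y$, and a map $c:D\to Y$ inducing an isomorphism on $\pi_1$, with the following properties. The manifold $D$ is homotopy equivalent to a wedge of circles and $2$-spheres, and $\pi_2(D)$ has a hyperbolic system as a basis. No compact oriented topological $4$-manifold with boundary $\partial D$ admits a homotopy equivalence to $Y$ that extends $c|_{\partial D}$ up to homotopy.
\end{theorem}

\begin{proof}[Proof of Corollary \ref{C}]
Suppose the basis in Theorem \ref{OA} splits. In the $s$-cobordant manifold, do surgery on one sphere of each pair. This preserves $\pi_1$ and the boundary map to $Y$, and it makes the universal cover acyclic. That gives a manifold of the excluded kind. So (S) is false.

By Theorem \ref{B}, some closed oriented smooth $B$ has a perfect, normally finitely generated $K\trianglelefteq\pi_1(B)$ that is the kernel of no topological plus cobordism. Let $R$ be $B\times[0,1]$ with smooth $2$-handles attached along normal generators of $K$.
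\end{proof}

\end{document}
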